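\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ol}{\overleftarrow}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Groth}{\mathcal{G}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\BS}{BS}

\title{Stability of Schubert and Grothendieck products via degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Hardt and Wallach for the forward- and back-stability numbers of products of single and double Schubert and Grothendieck polynomials. The forward-stability number is read off from the degree of the product in each variable, and the back-stability number follows by symmetry. One argument covers all four families, and it needs neither positivity of structure constants nor formulas for changing basis.
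\end{abstract}

\maketitle

\section{Introduction}

Schubert and Grothendieck polynomials \cite{LS1,LS2} and their double versions represent Schubert classes in the cohomology and K-theory of $GL_n/B$, ordinary and equivariant. Each of these four families is a basis $\{F_w\}$ of a polynomial ring, indexed by the permutations of $\Z_+=\{1,2,\ldots\}$, and so has structure constants
\begin{equation}\label{eq:product}
F_uF_v=\sum_w f_{u,v}^w F_w .
\end{equation}
Our subject is the range of integers moved by the permutations $w$ that occur in \eqref{eq:product} and in its back-stable limit.

For Schubert polynomials, Hardt and Wallach \cite{HW1} found both ends of this range and settled a conjecture of Li \cite{Li}. Their proof uses an algebra of colored words, slide polynomials, increasing suffixes of reduced words, and the nonnegativity of the structure constants. In \cite{HW2} they showed that the other three families give the same answer. That proof starts from \cite{HW1}. It reaches Grothendieck polynomials through Brion's positivity theorem \cite{Brion} and an induction on Lenart's binary tableaux \cite{Lenart}, and reaches the double families through a Cauchy identity and its inverse. These are the only earlier proofs we know of.

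We prove all four cases together, without assuming the Schubert case. The idea is that the span of the $F_w$ with $w\in S_n$ is described by bounds on the degree in each variable, and degrees add under multiplication. So there is no need to expand the product at all.

\subsection{Main Results}

Write $S_\Z$ for the group of bijections of $\Z$ that move finitely many integers. Its subgroups $S_{\Z_+}$ and $S_n$ consist of the elements that move only positive integers, and only $1,\ldots,n$, respectively. Let $s_t$ be the transposition of $t$ and $t+1$, let $\ell$ be Coxeter length, and let $\ast$ be the Demazure product (Section~\ref{sec:perm}). For a finite set $A\subset\Z_+$, let $r_A$ be the product of the $s_t$, $t\in A$, in decreasing order of $t$.

\begin{definition}[see \cite{BJS,BB,FK,KM}]\label{def:poly}
A \emph{pipe dream} for $w\in S_{\Z_+}$ is a sequence of finite sets $P_b\subset\{b,b+1,\ldots\}$, $b\ge1$, almost all empty, such that $r_{P_1}\ast r_{P_2}\ast\cdots=w$. It is \emph{reduced} if $|P|:=\sum_b|P_b|$ equals $\ell(w)$. With $x\ominus y=(x-y)/(1-y)$, the \emph{double Schubert} and \emph{double Grothendieck polynomials} are
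\begin{align*}
\Sch_w(\bs x,\bs y)&=\sum_{P\text{ reduced}}\ \prod_{b\ge1}\prod_{t\in P_b}(x_b-y_{t-b+1}),\\
\Groth_w(\bs x,\bs y)&=\sum_{P}(-1)^{|P|-\ell(w)}\prod_{b\ge1}\prod_{t\in P_b}(x_b\ominus y_{t-b+1}),
\end{align*}
where $P$ runs over pipe dreams for $w$.\footnote{Pipe dreams are the pairs of sequences $(t_j),(b_j)$ in \cite[Definition~1]{HW2}, via $P_b=\{t_j\mid b_j=b\}$. The Grothendieck factors are printed there as $x-y$. The K-theoretic interpretation, and the results of \cite{LLS2} used there to define back-stable constants, refer to $x\ominus y$, so we use the latter. Section~\ref{sec:forward} holds word for word with either choice.} Setting $\bs y=\bs 0$ gives the single polynomials $\Sch_w(\bs x)$ and $\Groth_w(\bs x)$.
\end{definition}

Throughout, $F$ is any one of these four families. It is a basis of $\K[x_1,x_2,\ldots]$, where $\K=\Q$ for the single families and $\K=\Q(\ldots,y_{-1},y_0,y_1,\ldots)$ for the double ones. Define the shift $\gamma$ by $\gamma(w)(j)=w(j-1)+1$ and $\gamma(y_j)=y_{j+1}$. For $u,v,w\in S_\Z$, the \emph{back-stable structure constant} is
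\begin{equation}\label{eq:backstable}
\ol{f_{u,v}^w}=\gamma^{-k}\Bigl(f_{\gamma^k(u),\gamma^k(v)}^{\gamma^k(w)}\Bigr)
\qquad\text{for any $k$ with }\gamma^k(u),\gamma^k(v),\gamma^k(w)\in S_{\Z_+}.
\end{equation}
The right side does not depend on $k$; see \cite{LLS1} and \cite[Proposition~8.25]{LLS2}. Put
\[
\FS(w)=\max\{j\mid w(j)\ne j\},\qquad \BS(w)=1-\min\{j\mid w(j)\neq j\},
\]
both being $-\infty$ for the identity. The \emph{forward-} and \emph{back-stability numbers} are
\[
\FS_F(u,v)=\max\{\FS(w)\mid f_{u,v}^w\ne0\},\qquad
\BS_F(u,v)=\max\{\BS(w)\mid \ol{f_{u,v}^w}\ne0\}.
\]
The following is \cite[Theorem~1]{HW2}, whose parts (a)--(d) are the four choices of $F$. The numbers $\Xi$ and $\Omega$ are defined in \eqref{eq:XiOmega}.

\begin{theorem}[Hardt--Wallach]\label{thm:main}
Let $F$ be any of $\Sch(\bs x)$, $\Sch(\bs x,\bs y)$, $\Groth(\bs x)$, $\Groth(\bs x,\bs y)$. For all $u,v\in S_{\Z_+}$,
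\[
\FS_F(u,v)=\Xi(u,v)\qquad\text{and}\qquad \BS_F(u,v)=\Omega(u,v).
\]
\end{theorem}

The statement is trivial when $u$ and $v$ are both the identity, and we exclude that case from now on. Beyond the facts just recalled to state it, we use only elementary properties of permutations and, for one symmetry (Lemma~\ref{lem:symmetry}), the fact that the $F_w$ represent Schubert classes.

As in \cite{HW2}, one obtains a finiteness statement conjectured by Lam, Lee, and Shimozono \cite[Conjecture~8.27]{LLS2} and first proved by Anderson \cite{Anderson}. It now follows without any positivity theorem.

\begin{corollary}
Given $u,v\in S_\Z$, the set of $w$ with $\ol{f_{u,v}^w}\ne0$ is finite.
\end{corollary}

\begin{proof}
By \eqref{eq:bsforward} and \eqref{eq:bsback} below, such a $w$ fixes every integer outside $[1-\Omega(u,v),\,\Xi(u,v)]$.
\end{proof}

\section{Permutations}\label{sec:perm}

We view $w$ as the sequence of its entries $w(j)$. An entry is a \emph{record} if it exceeds every entry to its left, so records increase from left to right. (This is the language used for $\Xi$ in \cite{HHY}.) The \emph{Lehmer code} of $w$ is given by $c_j(w)=|\{k>j\mid w(k)<w(j)\}|$.

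\begin{definition}
For $w\in S_\Z$ and $i\in\Z$, let
\[
\Lambda_i(w)=|\{j\ge i\mid w(j)\text{ is not a record}\}|,\qquad
\lambda_i(w)=|\{j\le i\mid c_j(w)>0\}|.
\]
For $u,v\in S_\Z$, let
\begin{equation}\label{eq:XiOmega}
\begin{aligned}
\Xi(u,v)&=\max_{i\le\max(\FS(u),\FS(v))}\bigl(\Lambda_{i+1}(u)+\Lambda_{i+1}(v)+i\bigr),\\
\Omega(u,v)&=\max_{i\ge-\max(\BS(u),\BS(v))}\bigl(\lambda_i(u)+\lambda_i(v)-i\bigr).
\end{aligned}
\end{equation}
These are the quantities of \cite{HW2}, with the index in $\Xi$ moved by one.
\end{definition}

The Demazure product is the associative product in which $w\ast s_t$ is the longer of $w$ and $ws_t$, and $s_t\ast w$ is the longer of $w$ and $s_tw$. It agrees with the ordinary product when lengths add. We need four elementary facts.

\begin{enumerate}
\item[(P1)] \emph{A value that is a non-record of $z$ is a non-record of $z\ast w$. A position that holds a non-record in $z$ holds one in $w\ast z$.} It suffices to take $w=s_t$. On the right, $s_t$ can only exchange two adjacent entries that are in increasing order, so inverted pairs of values stay inverted. On the left, it can only exchange the values $t,t+1$ when they are in increasing order, so inverted pairs of positions stay inverted.

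\item[(P2)] \emph{If every inverted pair of values of $r$ is inverted in $z$, then $\ell(z)=\ell(r)+\ell(r^{-1}z)$.} This is the usual description of weak order \cite[Proposition~3.1.3]{BjB}.

\item[(P3)] \emph{The inverted pairs of values of $r_A$ are the pairs $(t^+,t)$ with $t\in A$, where $t^+$ is the least integer greater than $t$ and not in $A$.} Indeed, for each maximal run $a,\ldots,m-1$ of consecutive integers in $A$, the permutation $r_A$ has entries $m,a,\ldots,m-1$ in positions $a,\ldots,m$, and it fixes everything else. In particular $\ell(r_A)=|A|$, and $A$ is the set of non-records of $r_A$.

\item[(P4)] \emph{For $w\in S_{\Z_+}$, the sets $C_b(w)=\{b,\ldots,b+c_b(w)-1\}$ form a reduced pipe dream for $w$.} Indeed, right multiplication by $r_{C_b(w)}$ brings the entry in position $b+c_b(w)$ to position $b$. Doing this for $b=1,2,\ldots$ builds $w$ from left to right, in $\sum_b c_b(w)=\ell(w)$ steps.
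\end{enumerate}

\begin{example}\label{ex:first}
Let $u=v=241653$. The non-records are $1,5,3$, in positions $3,5,6$. For $i=1,\ldots,6$, the expression maximized in $\Xi$ takes the values $7,8,7,8,7,6$, and $\Xi(u,v)=8$.
\end{example}

\section{Proof of the main theorem}

\subsection{Forward stability}\label{sec:forward}

Everything rests on the following lemma, which we prove after using it.

\begin{lemma}\label{lem:degree}
For $w\in S_{\Z_+}$ and $i\ge1$, we have $\deg_{x_i}F_w\le\Lambda_{i+1}(w)$, with equality if $w(i)$ is a record.
\end{lemma}

The next lemma is classical; for Schubert polynomials see \cite[Chapter~IV]{Macdonald}.

\begin{lemma}\label{lem:staircase}
The $F_w$ with $w\in S_n$ span the space
\[
H_n=\{g\in\K[x_1,x_2,\ldots]\mid \deg_{x_i}g\le\max(n-i,0)\text{ for all }i\ge1\}.
\]
\end{lemma}

\begin{proof}
If $w\in S_n$, then $\Lambda_{i+1}(w)\le\max(n-i,0)$, so $F_w\in H_n$ by Lemma~\ref{lem:degree}. These $n!$ polynomials are linearly independent, and counting monomials gives $\dim H_n=n!$.
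\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, forward part]
Let $N=\max(\FS(u),\FS(v))$ and
\[
h(i)=\Lambda_{i+1}(u)+\Lambda_{i+1}(v)+i,\qquad \Xi=\Xi(u,v)=\max_{i\le N}h(i).
\]
Note that $\Xi\ge h(N)=N\ge2$. By Lemma~\ref{lem:staircase}, we must show that $F_uF_v$ lies in $H_\Xi$ but not in $H_{\Xi-1}$.

By Lemma~\ref{lem:degree}, the degree of $F_uF_v$ in $x_i$ is at most $h(i)-i$. This is at most $\Xi-i$ for $i\le N$, and is $0$ for $i>N$. Hence $F_uF_v\in H_\Xi$.

Now let $i\le N$ be the least index with $h(i)=\Xi$. For every $j$, the difference $h(j)-h(j-1)$ is $1$ minus the number of non-records among $u(j)$ and $v(j)$. Thus $h$ is strictly increasing on $j\le1$, so $i$ exists and $i\ge1$. Since $h(i)>h(i-1)$, both $u(i)$ and $v(i)$ are records. One of $u(N),v(N)$ is not a record, so $i<N$. The equality case of Lemma~\ref{lem:degree} gives
\[
\deg_{x_i}(F_uF_v)=h(i)-i=\Xi-i>0,
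\]
and therefore $F_uF_v\notin H_{\Xi-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $P$ be a pipe dream for $w$. Its term in Definition~\ref{def:poly} has degree $|P_i|$ in $x_i$. Put $z=r_{P_i}\ast r_{P_{i+1}}\ast\cdots$. By (P3) and (P1), every element of $P_i$ is a non-record of $z$. These entries occupy positions greater than $i$, because $z$ fixes $1,\ldots,i-1$. By (P1) again, the same positions hold non-records in $w=r_{P_1}\ast\cdots\ast r_{P_{i-1}}\ast z$. So $|P_i|\le\Lambda_{i+1}(w)$, which proves the inequality.

Suppose now that $w(i)$ is a record. It is enough to find a reduced pipe dream $P$ for $w$ with $|P_i|=\Lambda_{i+1}(w)$. For then $\prod_b x_b^{|P_b|}$ has positive coefficient in $\Sch_w(\bs x)$. As $\Sch_w(\bs x)$ is the part of degree $\ell(w)$ of $F_w|_{\bs y=\bs 0}$, this monomial also occurs in $F_w$.

This time, let $z\in S_{\Z_+}$ fix $1,\ldots,i-1$ and have $z(i),z(i+1),\ldots$ in the same relative order as $w(i),w(i+1),\ldots$. Its code vanishes before position $i$ and agrees with that of $w$ from there on. By (P4),
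\begin{equation}\label{eq:split}
w=r_{C_1(w)}\cdots r_{C_{i-1}(w)}\,z,\qquad\text{with lengths adding.}
\end{equation}
Let $A\subset\{i,i+1,\ldots\}$ be the set of non-records of $z$. Since $w(i)$ is a record, $w$ and $z$ have records in the same positions from $i$ on. Hence $|A|=\Lambda_{i+1}(w)$.

For $t\in A$, the number $t^+$ of (P3) is the least record of $z$ greater than $t$. Some record greater than $t$ lies to the left of $t$ in $z$, and records increase, so $t^+$ does too. By (P3) and (P2), we have $z=r_Az'$ with lengths adding. Moreover $r_A$ fixes $1,\ldots,i-1$, and $r_A(i)$ is the least record of $z$ that is at least $i$, namely $z(i)$. So $z'$ fixes $1,\ldots,i$. Applying (P4) to $z'$ and substituting in \eqref{eq:split}, we see that
\[
P=\bigl(C_1(w),\ldots,C_{i-1}(w),\;A,\;C_{i+1}(z'),C_{i+2}(z'),\ldots\bigr)
\]
is a reduced pipe dream for $w$ with $|P_i|=\Lambda_{i+1}(w)$.
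\end{proof}

\begin{example}
In Example~\ref{ex:first}, the least maximizing index is $i=2$. For $w=241653$ the construction gives $z=142653$, $A=\{2,3,5\}$, $z'=123564$, and the reduced factorization
\[
w=(s_1)(s_5s_3s_2)(\,)(s_4)(s_5).
\]
So $x_1x_2^3x_4x_5$ occurs in $F_w$, and $F_w^2$ has degree $6$ in $x_2$. This is allowed in $H_8$ but not in $H_7$.
\end{example}

\begin{remark}
Lemma~\ref{lem:degree} has close relatives. For $\Groth_w(\bs x)$, the inequality follows from a sharper bound of M\'esz\'aros, Setiabrata, and St.~Dizier \cite[Theorem~1.2]{MSS}. For $\Sch_w(\bs x)$, the degree can be read from the Newton polytope found in \cite{FMS}. The pipe dream above is spliced from the bottom and top RC-graphs of Bergeron and Billey \cite{BB}, and the second half of (P1) also appears in \cite{HW2}. Finally, the additivity of degrees plays the role that an additivity theorem for increasing suffixes plays in \cite[Theorem~5.10]{HW1}.
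\end{remark}

\subsection{Back stability}

Define an involution of $S_\Z$ by $w^\vee(j)=1-w(1-j)$. Directly from the definitions, $\BS(w)=\FS(w^\vee)$ and $\lambda_i(w)=\Lambda_{1-i}(w^\vee)$. Replacing $i$ by $-i$ in \eqref{eq:XiOmega} gives
\begin{equation}\label{eq:dual}
\Omega(u,v)=\Xi(u^\vee,v^\vee).
\end{equation}
The following symmetry comes from reversing the Dynkin diagram and is well known. Its non-equivariant form serves the same purpose in \cite{HW1,HW2}; for equivariant K-theory see \cite[Section~2]{LLS2}. We include the proof.

\begin{lemma}\label{lem:symmetry}
For $u,v,w\in S_\Z$, we have $\ol{f_{u,v}^w}\ne0$ if and only if $\ol{f_{u^\vee,v^\vee}^{w^\vee}}\ne0$.
\end{lemma}

\begin{proof}
Choose $k$ so that $u,v,w$ move only integers in $[1-k,k]$. Let $n=2k$, and let $w_0$ be the longest element of $S_n$. Then $\gamma^k(w)\in S_n$ and $\gamma^k(w^\vee)=w_0\gamma^k(w)w_0$, and likewise for $u$ and $v$. By \eqref{eq:backstable}, it suffices to show that, for indices in $S_n$, conjugating all three by $w_0$ does not affect whether $f_{u,v}^w$ vanishes.

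Let $B$, $B^-$, $T$ be the upper triangular, lower triangular, and diagonal subgroups of $GL_n(\mathbb C)$, and let $X^w$ be the closure of $B^-wB/B$. For $u,v,w\in S_n$, the constant $f_{u,v}^w$ is the coefficient of $[X^w]$ in $[X^u][X^v]$ in the ring $H^*$, $H_T^*$, $K$, or $K_T$ of $GL_n/B$, according to the choice of $F$ \cite{LS1,LS2,FL,KM}. Here $[X^w]$ is the fundamental class or the class of the structure sheaf, and the $y_j$ serve as coordinates on the equivariant coefficient ring.

The automorphism $g\mapsto w_0(g^{\mathsf T})^{-1}w_0$ of $GL_n$ preserves $B$, $B^-$, and $T$, and sends the permutation matrix $w$ to $w_0ww_0$. It therefore induces an automorphism of each of the four rings, which restricts to an automorphism of the coefficient ring and sends $[X^w]$ to $[X^{w_0ww_0}]$. Apply it to the expansion of $[X^u][X^v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, back part]
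We first claim that for all $u,v\in S_\Z$,
\begin{equation}\label{eq:bsforward}
\max\{\FS(w)\mid\ol{f_{u,v}^w}\ne0\}=\Xi(u,v).
\end{equation}
Applying $\gamma$ adds $1$ to both $\FS(w)$ and $\Xi(u,v)$. If $\ol{f_{u,v}^w}\neq0$, shift $u,v,w$ into $S_{\Z_+}$; then \eqref{eq:backstable} and the forward part give $\FS(w)\le\Xi(u,v)$. For equality, shift $u,v$ into $S_{\Z_+}$, take a permutation attaining the maximum in the forward part, and shift it back. This proves \eqref{eq:bsforward}. Now Lemma~\ref{lem:symmetry}, \eqref{eq:bsforward}, and \eqref{eq:dual} give, for all $u,v\in S_\Z$,
\begin{equation}\label{eq:bsback}
\BS_F(u,v)=\max\{\FS(w^\vee)\mid\ol{f_{u^\vee,v^\vee}^{w^\vee}}\ne0\}=\Xi(u^\vee,v^\vee)=\Omega(u,v),
\end{equation}
as required.
\end{proof}

\begin{remark}
The forward argument applies unchanged to a product of any number of factors, indexed by $u_1,\ldots,u_m\in S_{\Z_+}$ not all the identity. The factors may come from different families, and each may have its own $y$-variables. After enlarging $\K$ to contain all of these variables, the largest $\FS(w)$ in the expansion in any of the four bases is
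\[
\max_{i\le\max_j\FS(u_j)}\Bigl(i+\sum_{j=1}^m\Lambda_{i+1}(u_j)\Bigr).
\]
\end{remark}

\end{document}
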